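\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\def\grad{\operatorname{grad}}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\Hess{\operatorname{Hess}}
\def\Ker{\operatorname{Ker}}
\def\Re{\operatorname{Re}}
\def\Lfrac{\mathcal{L}^{\operatorname{frac}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of Uniqueness for Fractional Connection Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=\nabla^*\nabla+A\geq0$ act on a Hermitian vector bundle over a closed, connected Riemannian manifold, and let $0<s<1$. We give a short, self-contained proof of Chien's theorem that the source-to-solution map of $P^s$ on a known open set determines the manifold, bundle, connection and potential. The data yield a unitary operator that intertwines distance functions, and this operator is the required bundle isomorphism. The unique continuation theorem that we need is proved in full.
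\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Calder\'on's problem asks whether boundary measurements of the solutions of an elliptic equation determine its coefficients. Its fractional version was introduced in \cite{GSU}. On a closed manifold the question is whether the solutions of
\[\Delta_g^su=f,\]
with $f$ supported in an open set $U$ and $u$ observed on $U$, determine $(M,g)$. This was answered in \cite{Fei} under a local Gevrey assumption and in \cite{FGKU} in general. Dirac operators were treated in \cite{QU}, and connection Laplacians by Chien \cite{Chien}.

The proofs in \cite{FGKU,Chien} recover the heat kernel on $U$ and convert it into data for a wave equation. They then apply the boundary control method \cite{BK}, which rests on Tataru's unique continuation theorem \cite{Tat}. The metric is obtained from cut times and distance coordinates, as in \cite{HLOS}. The bundle is glued together from frames made of focusing waves, as in \cite{KOP}. Later work gives other forms of the first reduction \cite{Rul,FKU} and of the scalar wave problem \cite{SS}, but keeps this architecture.

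The idea closest to ours is Belishev's algebraic form of the boundary control method; see \cite[Sections 2.2 and 3.2]{BD}. There a manifold with boundary is recovered, as a topological space, from the algebra generated by the operators of multiplication by distance functions. We use this algebra to compare two structures, and find that it also delivers the bundle and the connection.

\subsection{Fractional powers and source-to-solution maps}
We work with structures
\[\mathcal M=(M,g,E,\langle\cdot,\cdot\rangle,\nabla,A).\]
Here $(M,g)$ is a smooth, closed, connected Riemannian manifold with distance $d$, and $E$ is a smooth Hermitian bundle of positive rank with a smooth compatible connection $\nabla$. The potential $A\in L^\infty(M;\operatorname{End}(E))$ is symmetric. The operator $P=\nabla^*\nabla+A$ is self-adjoint on $L^2(M;E)$, with domain $H^2$, form domain $H^1$ and discrete spectrum. We assume that $P\geq 0$. For open $V\subset M$, we write $L^2(V)$ for the sections in $L^2(M;E)$ that vanish outside $V$.

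Fix $0<s<1$. Let $P^{-s}$ be the bounded operator that is zero on $\Ker P$ and acts by $\lambda^{-s}$ on the eigenspace of each $\lambda>0$.

\begin{definition}
The source-to-solution map of $P^s$ on an open set $U$ is
\[\Lfrac_{P,U}f=(P^{-s}f)|_U,\qquad f\in C_0^\infty(U;E)\cap(\Ker P)^\perp.\]
\end{definition}

\begin{definition}
A structure-preserving isomorphism $\Psi:\mathcal M_2\to\mathcal M_1$ is a smooth, fibrewise unitary bundle isomorphism $E_2\to E_1$ that covers a Riemannian isometry $\psi:M_2\to M_1$ and satisfies $\Psi^*\nabla^{E_1}=\nabla^{E_2}$ and $\Psi^*A_1=A_2$. It acts on sections by $\Psi^*u=\Psi^{-1}\circ u\circ\psi$.
\end{definition}

\subsection{Main result and outline}

\begin{thm}\label{thm_main}
Let $\mathcal M_1,\mathcal M_2$ be structures as above, of dimension $n\geq2$. Let $U_i\subset M_i$ be nonempty open sets, and let $\tilde\Psi:\mathcal M_2|_{U_2}\to\mathcal M_1|_{U_1}$ be a structure-preserving isomorphism such that
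\[\tilde\Psi^*\Lfrac_{P_1,U_1}=\Lfrac_{P_2,U_2}\tilde\Psi^*\quad\text{on }C_0^\infty(U_1;E_1)\cap(\Ker P_1)^\perp.\]
Then $\tilde\Psi$ extends to a structure-preserving isomorphism $\Psi:\mathcal M_2\to\mathcal M_1$.
\end{thm}

This is \cite[Theorem 1.1]{Chien}, except that we obtain $\Psi=\tilde\Psi$ over all of $U_2$ and not only over a given $\mathcal O_2\Subset U_2$. The potentials need only be bounded.

In Section \ref{sec_transform} we show that the propagators $\cos(t\sqrt{P_i})$ agree on the known set. We use the moment argument of \cite{FGKU}, and we borrow from \cite{FKU} the observation that the two waves agree for small times. Those papers take moments of the heat flow. We take moments of the waves themselves, so that the Weierstrass approximation theorem finishes the argument. This removes the heat kernel bounds, parabolic unique continuation and the transmutation formula.

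Section \ref{sec_waves} relates waves to distances. Most of it is a direct proof of the case of Tataru's theorem that we need, which the earlier proofs quote.

In Section \ref{sec_proof} we construct a unitary $W$ with $WP_1=P_2W$ and show that it intertwines distance functions, and hence all continuous functions. One commutator identity then shows that $W=\Psi^*$. This replaces the Blagovestchenskii identity, cut times, distance coordinates, focusing sequences and the gluing of local frames.

We quote no result on inverse problems or on unique continuation. Beyond basic spectral theory, Sobolev spaces and Riemannian geometry, we use the theorems of Stone--Weierstrass, Gelfand and Myers--Steenrod.

\section{Transformation into a wave problem}\label{sec_transform}

\subsection{The wave propagator}
Put $G(t)=\cos(t\sqrt P)$. These operators are self-adjoint contractions, even and strongly continuous in $t$. By the spectral theorem,
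\begin{equation}\label{eq_cos}
2G(t)G(t')=G(t+t')+G(t-t'),\qquad (1+P)^{-1}=\int_0^\infty e^{-t}G(t)\,dt.
\end{equation}
By scaling, $\lambda^{1-s}=c_s\int_0^\infty(1-\cos t\sqrt\lambda)\,t^{2s-3}\,dt$ for $\lambda\geq0$, with $c_s>0$. Hence
\begin{equation}\label{eq_power}
P^{1-s}u=c_s\int_0^\infty(u-G(t)u)\,t^{2s-3}\,dt,\qquad u\in H^2.
\end{equation}
The integral converges in $L^2$, since $\|u-G(t)u\|\leq\min(2\|u\|,t^2\|Pu\|)$.

A \emph{wave} will mean a solution of $(\partial_t^2+P)w=0$ in $C(\RR;H^2)\cap C^1(\RR;H^1)\cap C^2(\RR;L^2)$. For $u\in H^2$, the wave with Cauchy data $(u,0)$ is $G(t)u$. Expansion in eigensections shows that it is the only such solution on any time interval containing $0$. We recall the usual energy argument for finite speed.

\begin{lem}[Finite speed of propagation]\label{lem_speed}
If $u\in L^2(V)$, then $G(t)u=0$ where $d(\cdot,V)>|t|$.
\end{lem}

\begin{proof}
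We may take $u\in C_0^\infty(V;E)$ and $t\geq0$. Put $w=G(t)u$ and $\rho=d(\cdot,V)$. For $\tau>0$ let
\[\mathcal E(t)=\int_Me^{\tau\rho}\big(|\partial_tw|^2+|\nabla w|^2+|w|^2\big).\]
Since $|\grad\rho|\leq1$ almost everywhere,
\[\mathcal E'=2\Re\int_Me^{\tau\rho}\langle(1-A)w-\tau\nabla_{\grad\rho}w,\partial_tw\rangle\leq(\tau+C)\mathcal E.\]
Thus $\int_Me^{\tau(\rho-t)}|w(t)|^2\leq e^{Ct}\mathcal E(0)$. The right side does not depend on $\tau$, and we let $\tau\to\infty$.
\end{proof}

\subsection{Local identification of the propagator}
In the setting of Theorem \ref{thm_main}, we use $\tilde\Psi$ to identify the two structures over $U:=U_1=U_2$. Then $L^2(U)$ is a subspace of both spaces $L^2(M_i;E_i)$. For $u\in C_0^\infty(U;E)$ we write $Pu$ for $P_1u=P_2u\in L^2(U)$.

\begin{prop}\label{prop_local}
Under the hypotheses of Theorem \ref{thm_main}, $G_1(t)u=G_2(t)u$ on $U$ for all $u\in L^2(U)$ and $t\in\RR$.
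\end{prop}

\begin{proof}
We may take $u\in C_0^\infty(U;E)$. A dense subspace of a Hilbert space has dense intersection with each closed subspace of finite codimension. So the hypothesis that $P_1^{-s}f=P_2^{-s}f$ on $U$ extends to all $f\in L^2(U)\cap(\Ker P_1)^\perp$. Taking $f=Pu$ gives
\begin{equation}\label{eq_data}
P_1^{1-s}u=P_2^{1-s}u\quad\text{on }U.
\end{equation}

Let $w(t)=(G_1(t)u)|_U-(G_2(t)u)|_U$. This function and its first two time derivatives are bounded in $L^2(U)$. By Lemma \ref{lem_speed}, there is $\delta>0$ such that $G_1(t)u$ is supported in a fixed compact subset of $U$ for $|t|\leq\delta$. For these times it also solves the wave equation on $M_2$, so $w(t)=0$.

We can therefore define $I(\alpha)=\int_0^\infty w(t)t^{-\alpha}\,dt\in L^2(U)$ for all $\alpha>1$. By \eqref{eq_power} and \eqref{eq_data}, $I(3-2s)=0$. For $h\in C_0^\infty(U;E)$, two integrations by parts give
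\[\alpha(\alpha+1)\,(I(\alpha+2),h)=\int_0^\infty(w''(t),h)\,t^{-\alpha}\,dt=-(I(\alpha),Ph).\]
By induction $I(3-2s+2k)=0$ for all integers $k\geq0$. That is,
\[\int_\delta^\infty F(t^{-2})\,w(t)\,t^{2s-3}\,dt=0\]
for every polynomial $F$. By the Weierstrass theorem this holds for every $F\in C([0,\delta^{-2}])$, so $w=0$.
\end{proof}

\section{Wave propagation and distance functions}\label{sec_waves}

This section concerns a single structure $\mathcal M$.

\subsection{Unique continuation}

\begin{prop}\label{prop_uc}
Let $V\subset M$ be nonempty and open, let $T>0$, and let $u\in L^2(M;E)$. The following are equivalent:
\begin{enumerate}
\item $u=0$ on $\{d(\cdot,V)<T\}$;
\item $G(t)u\perp L^2(V)$ for $|t|<T$.
\end{enumerate}
\end{prop}

That (2) implies (1) is a case of the theorem of Tataru \cite{Tat}; see \cite{EINT} for systems and \cite{LL} for an exposition. We deduce it from the next lemma. The Gaussian multiplier in its proof is Tataru's. The weight is the one used in Euclidean space in \cite{FO}, where the estimate is also obtained by integration by parts. The last step is Phragm\'en's classical device for inverting a Laplace transform.

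\begin{lem}\label{lem_step}
Let $r>0$ be less than half the injectivity radius of $M$. There is $\ell_0>0$ such that the following holds for all $p\in M$ and $0<\ell\leq\ell_0$. If the support of a wave $w$ misses $[-\ell,\ell]\times\overline B(p,r)$, then it misses $\{0\}\times B(p,r+\ell)$.
\end{lem}

\begin{proof}
Put
\[y=r+\ell-d(p,\cdot),\qquad\Sigma=\{0<y<\ell\}\subset M,\qquad\phi=\tfrac12(y^2-t^2).\]
If $\ell\leq r$, then $y$ is smooth on $\Sigma$, $|dy|=1$, and $\Hess y$ is bounded there uniformly in $p$ and $\ell$. We may thus choose $\ell_0\leq r$ so that
\begin{equation}\label{eq_hess}
H:=\Hess(y^2)=2\,dy\otimes dy+2y\Hess y\geq-\tfrac12g\quad\text{on }\Sigma.
\end{equation}
Below, norms and inner products are those of $L^2(\RR\times M;E)$. The constants $C,c>0$ may change from line to line, but do not depend on the parameter $\tau\geq1$.

\smallskip
\emph{Step 1: localization.}
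Suppose that the conclusion fails. Then $\phi$ has a maximum $\gamma>0$ on $\supp w\cap\{0\leq y\leq\ell\}$, attained on a nonempty compact set $K$. On $K$ we have $|t|<y\leq\ell$, so $y\neq\ell$ by hypothesis. Put $\eps=\gamma/(2\ell^2)\leq1/4$ and $m=2\phi-2\eps t^2$. Then
\[K\subset\Omega:=\{(t,x)\in\RR\times\Sigma:m>\gamma\}.\]
Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and set
\[h_\tau=e^{\tau(\phi-\gamma)}\chi w,\qquad F_\tau=e^{\tau(\phi-\gamma)}(\partial_t^2+P)(\chi w).\]
The section $F_\tau$ is supported in the compact set $\supp d\chi\cap\supp w$, on which $\phi<\gamma$. Hence
\[\|h_\tau\|\leq C,\qquad\|F_\tau\|\leq Ce^{-c\tau}.\]
Let $Q_\tau$ be convolution in $t$ with $q_\tau(t)=(\tau/2\pi\eps)^{1/2}e^{-\tau t^2/(2\eps)}$. Its Fourier multiplier is $e^{-\eps\eta^2/(2\tau)}$. Put $v=Q_\tau h_\tau$. This is a Schwartz function of $t$ with values in $H^2$, supported over a fixed compact subset of $\Sigma$. We will show that $v$ is exponentially small.

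\smallskip
\emph{Step 2: integration by parts.}
With $X=y\grad y$, we have
\[e^{\tau\phi}(\partial_t^2+P)e^{-\tau\phi}=(\partial_t+\tau t)^2+P-\tau^2y^2+\tau(2\nabla_X+\div X).\]
The operator $Q_\tau$ commutes with every term but the first. Since $q_\tau'=-\tau tq_\tau/\eps$, we have $Q_\tau(\partial_t+\tau t)=(a\partial_t+\tau t)Q_\tau$ with $a=1+\eps$. Therefore
\[Sv+\tau Dv=R:=Q_\tau F_\tau-Av,\]
where
\[S=\nabla^*\nabla+a^2\partial_t^2-2\tau^2\phi,\qquad D=(2\nabla_X+\div X)+a(2t\partial_t+1).\]
Here $S$ is symmetric and $D$ is skew-symmetric. So $(Sv,v)=\Re(R,v)$, and expanding $\|R\|^2$ gives $2\tau\Re(Sv,Dv)\leq\|R\|^2$. Hence
\begin{equation}\label{eq_upper}
\Re(Sv,Dv)+(Sv,v)\leq C\|v\|^2+Ce^{-c\tau}.
\end{equation}
We compute the left side by parts:
\begin{align*}
\Re(\nabla^*\nabla v,Dv)&=\int H(\nabla v,\nabla v)+O(\|v\|\|\nabla v\|),\\
\Re(a^2\partial_t^2v,Dv)&=-2a^3\|\partial_tv\|^2,\\
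\Re(-2\tau^2\phi v,Dv)&=2\tau^2\int(X\phi+at\partial_t\phi)|v|^2=2\tau^2\int(y^2-at^2)|v|^2,\\
(Sv,v)&=\|\nabla v\|^2-a^2\|\partial_tv\|^2-\tau^2\int(y^2-t^2)|v|^2.
\end{align*}
For the first line, skew-symmetry of $D$ gives $\Re(\nabla v,\nabla Dv)=\Re(\nabla v,[\nabla,D]v)$. The commutator is $H\cdot\nabla$ plus a term of order zero, made of the curvature of $E$ and $d(\div X)$. The second line follows in the same way from $[\partial_t,D]=2a\partial_t$.

Add the four lines. By \eqref{eq_hess} the gradient terms total at least $\frac12\|\nabla v\|^2$, which absorbs the $O$-term at the cost of $C\|v\|^2$. Since $2a^3+a^2\leq6$, \eqref{eq_upper} gives
\begin{equation}\label{eq_carleman}
\tau^2\int m|v|^2\leq6\|\partial_tv\|^2+C\|v\|^2+Ce^{-c\tau}.
\end{equation}

\smallskip
\emph{Step 3: Gaussian tails.}
There is $\delta>0$ such that $|t-t'|\geq\delta$ whenever $(t,x)\notin\Omega$ and $(t',x)\in\supp\chi$. Also $|t'|\leq\ell$ on $\supp\chi$. By Young's inequality,
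\[\|(1+|t|)v\|_{L^2(\Omega^c)}\leq\|h_\tau\|\int_{|t|\geq\delta}(1+\ell+|t|)\,q_\tau(t)\,dt\leq Ce^{-c\tau}.\]
As $m>\gamma$ on $\Omega$ and $|m|\leq C(1+t^2)$, it follows that
\[\int m|v|^2\geq\gamma\|v\|^2-Ce^{-c\tau}.\]
Next, $\eta^2e^{-\eps\eta^2/\tau}\leq Ce^{-c\tau}$ when $12\eta^2\geq\gamma\tau^2$. So Plancherel's theorem gives
\[6\|\partial_tv\|^2\leq\tfrac12\gamma\tau^2\|v\|^2+Ce^{-c\tau}.\]
With these two bounds, \eqref{eq_carleman} becomes $\frac12\gamma\tau^2\|v\|^2\leq C\|v\|^2+Ce^{-c\tau}$. Thus there is $b>0$ such that $\|v\|\leq Ce^{-2b\tau}$ for all large $\tau$.

\smallskip
\emph{Step 4: removing the Gaussian.}
Comparing multipliers, we see that $\|Q_1h_\tau\|\leq\|Q_\tau h_\tau\|=\|v\|$. With $\theta=\phi-\gamma+b$, this gives $\|Q_1(e^{\tau\theta}\chi w)\|\leq Ce^{-b\tau}$ for all large $\tau$. Expanding the outer exponential, we get
\[\big\|Q_1\big((1-\exp(-e^{\tau\theta}))\chi w\big)\big\|\leq\sum_{k\geq1}\frac{\|Q_1(e^{k\tau\theta}\chi w)\|}{k!}\leq C\sum_{k\geq1}\frac{e^{-bk\tau}}{k!}\longrightarrow0\]
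as $\tau\to\infty$. The factor $1-\exp(-e^{\tau\theta})$ tends to $\mathbf 1_{\{\theta>0\}}$ boundedly and almost everywhere. Hence $Q_1(\mathbf 1_{\{\theta>0\}}\chi w)=0$. Since $Q_1$ is injective, $\chi w=0$ on $\{\theta>0\}$, which is a neighborhood of $K$. This contradicts $\varnothing\neq K\subset\supp w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_uc}]
If (1) holds, Lemma \ref{lem_speed} gives $(G(t)u,f)=(u,G(t)f)=0$ for $f\in L^2(V)$ and $|t|<T$.

Assume (2), and let $d(x,V)<T$. Choose $p\in V$ and $T'$ with $d(p,x)<T'<T$. Choose $r$ as in Lemma \ref{lem_step} with $\overline B(p,r)\subset V$. For $\beta\in C_0^\infty((T'-T,T-T'))$, put
\[w(t)=\int\beta(t-t')\,G(t')u\,dt'.\]
This is smooth in $t$ with values in $L^2$, and $Pw=-w''$ weakly. So it is smooth with values in $H^2$, and is a wave. By (2), its support misses $[-T',T']\times\overline B(p,r)$.

Take an integer $N$ with $\ell:=T'/N\leq\ell_0$, and points $p=p_0,\dots,p_N=x$ with $d(p_j,p_{j+1})<\ell$. Then $\overline B(p_{j+1},r)\subset B(p_j,r+\ell)$. Applying Lemma \ref{lem_step} to the time translates of $w$, we find by induction on $j$ that $\supp w$ misses $\{|t|\leq T'-j\ell\}\times\overline B(p_j,r)$. In particular $w(0)=0$ on $B(x,r)$. Letting $\beta$ run through an approximate identity gives $u=0$ on $B(x,r)$.
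\end{proof}

\subsection{Distance functions}
The following fact is standard; compare \cite{HLOS,BD}.

\begin{lem}\label{lem_generate}
If $U\subset M$ is nonempty and open, the functions $d(\cdot,z)$, $z\in U$, and the constants generate a dense subalgebra of $C(M)$.
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem, it is enough that these real functions separate points. Suppose that $d(p,\cdot)=d(q,\cdot)$ on $U$. Take a minimizing geodesic from some $z\in U\setminus\{p\}$ to $p$, and a point $z'\in U\setminus\{z\}$ on it. Then
\[d(z,q)=d(z,p)=d(z,z')+d(z',p)=d(z,z')+d(z',q).\]
So the segment from $z$ to $z'$, followed by a shortest path to $q$, is minimizing and hence a geodesic. It has the same initial segment and length as the geodesic to $p$. Thus $q=p$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Recovery of the metric}
We keep the identification over $U$ made in Section \ref{sec_transform}.

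\begin{lem}\label{lem_unitary}
There is a unitary $W:L^2(M_1;E_1)\to L^2(M_2;E_2)$ that is the identity on $L^2(U)$ and satisfies $WG_1(t)=G_2(t)W$ for all $t$. It maps $H^2$ onto $H^2$, and $WP_1=P_2W$.
\end{lem}

\begin{proof}
The sections $G_i(t)f$, with $t\in\RR$ and $f\in L^2(U)$, span a dense subspace of $L^2(M_i;E_i)$. Indeed, a section orthogonal to all of them vanishes by Proposition \ref{prop_uc} with $T>\operatorname{diam}M_i$. Their inner products
\[(G_i(t)f,G_i(t')h)=\tfrac12\big(G_i(t+t')f+G_i(t-t')f,\,h\big)\]
do not depend on $i$, by Proposition \ref{prop_local}. So $G_1(t)f\mapsto G_2(t)f$ extends to a unitary $W$. Taking $t=0$ shows that it fixes $L^2(U)$ pointwise. By the first identity in \eqref{eq_cos} it intertwines the $G_i(t)$. By the second it intertwines the resolvents $(1+P_i)^{-1}$, which gives the last assertion.
\end{proof}

We identify a function with the operator of multiplication by it. For a continuous function, the operator norm is the supremum norm.

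\begin{lem}\label{lem_dist}
If $V_i\subset M_i$ are nonempty open sets with $WL^2(V_1)=L^2(V_2)$, then
\[W\,d_1(\cdot,V_1)\,W^{-1}=d_2(\cdot,V_2).\]
\end{lem}

\begin{proof}
Put $\rho_i=d_i(\cdot,V_i)$. Condition (2) of Proposition \ref{prop_uc} holds for $(u,V_1)$ exactly when it holds for $(Wu,V_2)$. The same is then true of condition (1). So $W$ intertwines the orthogonal projections $\mathbf 1_{\{\rho_i\geq T\}}$ for every $T>0$. Now use $\rho_i=\int_0^\infty\mathbf 1_{\{\rho_i\geq T\}}\,dT$.
\end{proof}

\begin{prop}\label{prop_metric}
There is a smooth isometry $\psi:M_2\to M_1$, equal to the identity on $U$, such that
\begin{equation}\label{eq_module}
W\varphi W^{-1}=\varphi\circ\psi\quad\text{for all }\varphi\in C(M_1).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem_dist} to sets $V_1=V_2\subset U$ that shrink to a point $z$. The distance functions converge uniformly, so
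\[W\,d_1(\cdot,z)\,W^{-1}=d_2(\cdot,z),\qquad z\in U.\]
Conjugation by $W$ preserves sums, products and norms. By Lemma \ref{lem_generate}, it therefore restricts to an algebra isomorphism of $C(M_1)$ onto $C(M_2)$. By Gelfand's theorem, every such isomorphism is composition with a homeomorphism $\psi:M_2\to M_1$. This is \eqref{eq_module}. For $z\in U$ we get $d_1(\psi(z),z)=d_2(z,z)=0$, so $\psi(z)=z$.

For any open $V$, the space $L^2(V)$ is the closed span of the ranges of the continuous functions supported in $V$. Hence \eqref{eq_module} gives $WL^2(\psi(V))=L^2(V)$ for all open $V\subset M_2$. Apply Lemma \ref{lem_dist} again, and shrink $V$ to an arbitrary point $z\in M_2$. With \eqref{eq_module}, this gives $d_1(\psi(\cdot),\psi(z))=d_2(\cdot,z)$. By the Myers--Steenrod theorem \cite{MS}, a distance-preserving bijection between connected Riemannian manifolds is a smooth Riemannian isometry.
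\end{proof}

\subsection{Recovery of the bundle, connection and potential}
Pulling $\mathcal M_1$ back by $\psi$, we may assume that both bundles lie over one manifold $(M,g)$. This does not change the identification over $U$, and $W$ now commutes with every continuous function.

\begin{prop}\label{prop_bundle}
We have $W=\Psi^*$ for a structure-preserving isomorphism $\Psi$ that is the identity over $U$.
\end{prop}

\begin{proof}
As in \cite[Proposition 2.5]{BGV}, we read off the connection from the commutator
\[[P_i,\varphi]=-2\nabla^{E_i}_{\grad\varphi}-\div\grad\varphi,\qquad\varphi\in C^\infty(M;\RR).\]
Since $W$ intertwines the $P_i$ and commutes with functions, we get
\begin{equation}\label{eq_connection}
\nabla^{E_2}_YWu=W\nabla^{E_1}_Yu,\qquad u\in C^\infty(M;E_1),
\end{equation}
whenever $Y$ is a gradient. By a partition of unity, every smooth vector field is a finite sum of smooth multiples of gradients. So \eqref{eq_connection} holds for all $Y$.

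Iterating \eqref{eq_connection} shows that all covariant derivatives of $Wu$ lie in $L^2$. Thus $Wu$ is smooth when $u$ is. The same applies to $W^{-1}$, so $W$ is a $C^\infty(M)$-linear bijection between the spaces of smooth sections. Such a map acts pointwise, that is, $W=\Psi^*$ for a smooth bundle isomorphism $\Psi:E_2\to E_1$.

For $\varphi\in C(M)$ we have
\[\int_M\varphi|Wu|^2=(W\varphi u,Wu)=\int_M\varphi|u|^2,\]
so $\Psi$ is unitary on each fibre. It preserves the connections by \eqref{eq_connection}, and therefore intertwines the operators $\nabla^*\nabla$. Subtracting these from $WP_1=P_2W$ leaves $WA_1=A_2W$. Finally, $\Psi$ is the identity over $U$ because $W$ is the identity on $L^2(U)$.
\end{proof}

Undoing the identifications, $\Psi$ covers $\psi$ and extends $\tilde\Psi$. This proves Theorem \ref{thm_main}.

\end{document}
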